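\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathbf{m}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{Quark mixing to all orders in the breaking of parity\\ in the minimal Left-Right model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
We determine the right-handed quark mixing of the minimal Left-Right model without expanding in the breaking of the generalized parity. For an explicit breaking alone, of any size, we give the solution in closed form, with a necessary and sufficient condition for its existence. When the spontaneous phase is also present, the solution is obtained by iterating the same formula. For the physical quark spectrum we prove that there are exactly 64 solutions, that each step reduces the error at least twentyfold, and that the double expansion in the two breakings converges on every branch. This holds over 98\% of the allowed range of the spontaneous parameter, and for an explicit breaking up to two thirds of the up quark mass. We then derive an all-orders lower bound on the strong CP parameter $\bar\theta$, and the maximal shift of the right-handed Cabibbo angle due to an explicit breaking.
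\end{quote}

\section{Introduction}

Left-Right (LR) theories explain the chirality of the weak interactions as a property of the vacuum~\cite{LR}. In the minimal Left-Right symmetric model (MLRSM) with a generalized parity $\mathcal P$, the Yukawa couplings are hermitian. The right-handed (RH) quark mixing $V_R$ is then tied to the quark masses and to the CKM matrix $V_L$.

Much of the phenomenology rests on this relation. The moduli of $V_R$ set the production rate of $W_R$ at colliders~\cite{KS}, and its phases enter meson mixing and electric dipole moments~\cite{pheno}. Parity also makes $\bar\theta$ calculable~\cite{strongP}. The resulting constraint is severe, and a small explicit breaking of $\mathcal P$ is one way to relax it~\cite{MN}.

The works closest to ours are the following. After numerical and approximate studies~\cite{early}, Senjanovi\'c and Tello (ST) obtained $V_R$ as a series in the spontaneous parameter $\epsilon=\sin\alpha\tan2\beta$~\cite{ST1,ST2}. They computed three orders, summed the dominant terms and tested the result numerically. Maiezza~\cite{Maiezza} added a non-hermiticity $k$ of the Yukawa couplings. He gave $V_R$ and $\bar\theta$ at first order, for $k\lesssim m_u/v\sim10^{-5}$, left the second order in implicit form, and maximized numerically the deviation from the ST matrix. Recently, Tello studied the analogous equation for Dirac leptons~\cite{T1,T2,T3}. He found two expansions, exact identities among the mixings and a necessary condition for existence, while the full solutions and the physical boundary were determined numerically. To our knowledge, none of these equations has been solved exactly for general three-generation mixing. Nor has it been proved that the quark series converge over the range in which they are used, or that they contain all the solutions.

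In this paper we show that, for a single mass matrix, the problem is the spectral factorization of a quadratic matrix polynomial, a classical subject~\cite{GLR}. This solves exactly both the case of purely explicit breaking and the leptonic equation of Ref.~\cite{T1}. We then treat the coupled up and down sectors, with both breakings, and prove existence, completeness and convergence. Exact parity is included as the case $k=0$. The whole analysis is at tree level.

\section{Main ingredients of the MLRSM}

The quark doublets $Q_{L,R}$ of $SU(2)_{L,R}$ couple to the bi-doublet $\Phi$ through $\overline Q_L(Y\Phi+\tilde Y\tilde\Phi)Q_R+h.c.$ We use the conventions of Ref.~\cite{Maiezza}, with $\langle\Phi\rangle=v\,\mathrm{diag}(c_\beta,e^{i\alpha}s_\beta)$ and $0\le t_\beta<1$, where $s_x,c_x,t_x$ stand for sine, cosine and tangent. The mass matrices are
\begin{equation}\label{masses}
M_u=vc_\beta\,(Y+\bar z\,\tilde Y),\qquad M_d=vc_\beta\,(z\,Y+\tilde Y),\qquad z=t_\beta e^{i\alpha}.
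\end{equation}
Their positive diagonal forms and the mixing matrices are
\begin{equation}
\m_u=U_L^\dagger M_uU_R,\qquad \m_d=D_L^\dagger M_dD_R,\qquad V_{L,R}=U_{L,R}^\dagger D_{L,R}.
\end{equation}
Parity acts as $Q_L\leftrightarrow Q_R$, $\Phi\to\Phi^\dagger$. Its explicit breaking is described by two hermitian matrices $A,B$:
\begin{equation}\label{nonH}
Y-Y^\dagger=ikA,\qquad \tilde Y-\tilde Y^\dagger=ikB.
\end{equation}
The problem is to find $V_R$ from the masses, $V_L$, $\alpha$, $\beta$ and the matrices $kA,kB$, the latter being given in the left-handed mass basis. The topological angle is absorbed in the Yukawa couplings, so that $\bar\theta=\arg\det M_uM_d$.

For a matrix $C$ we write $\Re C=(C+C^\dagger)/2$ and $\Im C=(C-C^\dagger)/2i$. The operator and Frobenius norms are $\|C\|$ and $\|C\|_F$. Numerical constants refer to the rounded running masses at $M_Z$~\cite{HZ},
\begin{equation}\label{input}
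\m_u=(1.23,\ 620,\ 168000)\ \mathrm{MeV},\qquad \m_d=(2.67,\ 53.2,\ 2840)\ \mathrm{MeV}.
\end{equation}
They hold for any unitary $V_L$ that obeys, entry by entry,
\begin{equation}\label{Vbar}
|V_L|\le\bar V=\begin{pmatrix}1&0.226&0.004\\0.226&1&0.043\\0.009&0.043&1\end{pmatrix},
\end{equation}
as the fitted CKM matrix does~\cite{PDG}.

\section{Intermezzo: one mass matrix at a time}\label{one}

We first solve a simpler problem. Given $\m=\mathrm{diag}(m_1,m_2,m_3)>0$ and a hermitian $N$, we look for all $\M$ with
\begin{equation}\label{single}
\M\M^\dagger=\m^2,\qquad \Im\M=N.
\end{equation}
Comparing powers of $\lambda$, these two conditions are equivalent to
\begin{equation}\label{Q}
Q(\lambda)\equiv\lambda^2-2i\lambda N-\m^2=(\lambda-\M)(\lambda+\M^\dagger).
\end{equation}
The factorization and the reflection of roots used below are standard tools for matrix polynomials and Riccati equations~\cite{GLR}.

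\paragraph{Existence.} For $\lambda=i\omega$ with real $\omega$, Eq.~\eqref{Q} reads
\begin{equation}\label{Pi}
\Pi(\omega)\equiv\omega^2-2\omega N+\m^2=(\M-i\omega)(\M-i\omega)^\dagger .
\end{equation}
Thus $\Pi(\omega)\ge0$ is necessary. To see that it is sufficient we use the matrix Fej\'er--Riesz theorem~\cite{GLR}: a matrix polynomial of degree $2n$ that is positive semidefinite on the real line equals $P(\omega)P(\omega)^\dagger$ there, with $P$ a square matrix polynomial of degree $n$. Here $P=\omega P_1+P_0$ with $P_1$ unitary, and $\M=-iP_0P_1^\dagger$ satisfies Eq.~\eqref{Pi}.

Now $x^\dagger\Pi(\omega)x$ is a quadratic in $\omega$, and it is non-negative precisely when its discriminant is not positive. Therefore \emph{Eq.~\eqref{single} has a solution if and only if}
\begin{equation}\label{rho}
\rho(N)\equiv\max_{x\neq0}\frac{|x^\dagger Nx|}{\|x\|\,\|\m x\|}\le1 .
\end{equation}
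If $\M^\dagger x=\bar\lambda x$, then $\|\m x\|=|\lambda|\|x\|$ and $x^\dagger Nx=\|x\|^2\,\Im\lambda$. Every eigenvalue of a solution thus obeys
\begin{equation}\label{sector}
|\Im\lambda|\le\rho(N)\,|\lambda| .
\end{equation}

\paragraph{Counting the solutions.} Let $\rho(N)<1$. By Eqs.~\eqref{Q} and~\eqref{sector}, the sextic $\det Q$ has three roots $\mu_j$ with positive real part, and the others are $-\bar\mu_j$. We assume the generic case in which the $\mu_j$ are distinct, and order them by increasing modulus. The spectrum of a solution contains one root of each pair, so it is
\begin{equation}\label{lambda}
\lambda_j=s_j\,\Re\mu_j+i\,\Im\mu_j,\qquad s_j=\pm1 .
\end{equation}
The signs determine the solution. Indeed, a left eigenvector $y_j\M=\lambda_jy_j$ satisfies $y_jQ(\lambda_j)=0$, and at a simple root this fixes $y_j$ up to a factor.

All signs occur. If $\M f=\lambda_jf$ with $\|f\|=1$, substitution shows that
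\begin{equation}\label{flip}
\M'=\M-2(\Re\lambda_j)\,ff^\dagger
\end{equation}
also solves Eq.~\eqref{single}. In an orthonormal basis starting with $f$, one sees that $\lambda_j$ is replaced by $-\bar\lambda_j$ and the other eigenvalues are unchanged. There are hence exactly eight solutions $\M_s(N)$.

\paragraph{Closed form.} We remove the eigenvectors with the Cayley--Hamilton theorem, as was done for the square root in the seesaw formula in Ref.~\cite{KNN}. Write
\[
\chi(\lambda)=\prod_j(\lambda-\lambda_j)=\lambda^3-e_1\lambda^2+e_2\lambda-e_3 .
\]
Eq.~\eqref{single} gives $\M^2=2i\M N+\m^2$, and then $\M^3=\M(\m^2-4N^2)+2i\m^2N$. So $\chi(\M)=0$ becomes $\M F=E$, with
\[
E=e_3+e_1\m^2-2i\m^2N,\qquad F=e_2+\m^2-2ie_1N-4N^2 .
\]
To show that $F$ is invertible, use the identity
\[
\chi(\lambda)=Q(\lambda)(\lambda+2iN-e_1)+\lambda F-E .
\]
If $Fx=0$, then $Ex=0$ too. Set $\lambda=-\bar\lambda_j$, where $\chi\ne0$, and place the identity between the left eigenvector $y'_j$ of $\M_{-s}$ and $x$. This gives $y'_jx=0$ for three independent $y'_j$, so $x=0$. We arrive at
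\begin{equation}\label{closed}
\boxed{\ \M_s(N)=\left(e_3+e_1\m^2-2i\m^2N\right)\left(e_2+\m^2-2ie_1N-4N^2\right)^{-1}}
\end{equation}

\paragraph{Radius of convergence.} Replace $N$ by $\zeta N$, with $\zeta$ real and $|\zeta|\rho(N)<1$. By Eq.~\eqref{flip} there is a solution $\M_+$ with all $\Re\lambda_j>0$, even if some roots coincide. Integrating $\Pi^{-1}(\M_+-i\omega)=(\M_+^\dagger+i\omega)^{-1}$ over $\omega$, we get
\begin{equation}
\M_+=G_0^{-1}(1+iG_1),\qquad G_n=\frac1\pi\lim_{R\to\infty}\int_{-R}^{R}\omega^n\,\Pi(\omega)^{-1}d\omega .
\end{equation}
For complex $\zeta$ one has $\Re\Pi\ge(1-|\zeta|\rho(N))(\omega^2+\m^2)$. In the disc $|\zeta|<1/\rho(N)$ the $G_n$ are therefore holomorphic and $\Re G_0>0$, so $\M_+$ is holomorphic. If its Taylor series converged in a larger disc, it would solve Eq.~\eqref{single} for some real $\zeta>1/\rho(N)$, against Eq.~\eqref{rho}. The radius of convergence of $\M_+$ is thus exactly $1/\rho(N)$.

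\section{Right-handed mixing matrix}\label{main}

We now bring Eqs.~\eqref{nonH} to the form of two coupled copies of Eq.~\eqref{single}. Define $\eta\in(-1,1)$ and a phase $\phi$ by
\begin{equation}\label{eta}
\frac{2\eta}{1-\eta^2}=\epsilon\equiv s_\alpha t_{2\beta},\qquad \phi=\arg(1-i\eta z).
\end{equation}
Equivalent variables are known from the model with spontaneous CP violation~\cite{BFM}. The first relation says that $(z-i\eta)(1+i\eta\bar z)$ is real. Hence
\[
a=e^{-i\phi}\,\frac{1-i\eta z}{1+\eta^2},\qquad b=e^{-i\phi}\,\frac{z-i\eta}{1+\eta^2}
\]
are both real. They satisfy $a+i\eta b=e^{-i\phi}$ and $b+i\eta a=ze^{-i\phi}$. It follows that $|a|\le1$, $|b|\le t_\beta$ and $(1-\eta^2)(a^2-b^2)=1-t_\beta^2\neq0$. Eqs.~\eqref{masses} are then equivalent to
\begin{align}
e^{i\phi}M_u+i\eta\,e^{-i\phi}M_d&=(1-\eta^2)\,vc_\beta\,(aY+b\tilde Y),\nonumber\\
e^{-i\phi}M_d-i\eta\,e^{i\phi}M_u&=(1-\eta^2)\,vc_\beta\,(bY+a\tilde Y).\label{comb}
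\end{align}
In each sector we go to the left-handed mass basis,
\[
\M_u=e^{i\phi}\,U_L^\dagger M_uU_L=\m_uW_u,\qquad \M_d=e^{-i\phi}D_L^\dagger M_dD_L=\m_dW_d,
\]
where $W_{u,d}$ are unitary. We set $X_q=\Re\M_q$ and $N_q=\Im\M_q$. Taking the imaginary part of Eqs.~\eqref{comb}, the problem becomes, with no approximation,
\begin{equation}\label{system}
\M_q\M_q^\dagger=\m_q^2,\qquad N_u=K_u-\eta\,V_LX_dV_L^\dagger,\qquad N_d=K_d+\eta\,V_L^\dagger X_uV_L .
\end{equation}
The explicit breaking enters through the hermitian matrices
\begin{align}
K_u&=\tfrac12k\,vc_\beta(1-\eta^2)\,U_L^\dagger(aA+bB)U_L,\nonumber\\
K_d&=\tfrac12k\,vc_\beta(1-\eta^2)\,D_L^\dagger(bA+aB)D_L .\label{K}
\end{align}
Each solution gives
\begin{equation}\label{VR}
\boxed{\ V_R=e^{-2i\phi}\,W_uV_LW_d^\dagger=e^{-2i\phi}\,\m_u^{-1}\M_u\,V_L\,\M_d^\dagger\,\m_d^{-1}}
\end{equation}

\paragraph{Explicit $\mathcal P$-breaking alone.} If $\epsilon=0$, then $\eta=\phi=0$, $a=1$, $b=t_\beta c_\alpha$, and the two sectors decouple for every $t_\beta$. By Sec.~\ref{one}, a solution exists if and only if
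\begin{equation}\label{iff}
\rho_u(K_u)\le1\qquad\text{and}\qquad\rho_d(K_d)\le1,
\end{equation}
where $\rho_q$ is computed with $\m_q$. Generically there are 64 solutions, given by Eq.~\eqref{VR} with $\M_q=\M_{s_q}(K_q)$ from Eq.~\eqref{closed}. This sums the expansion in $k$ of Ref.~\cite{Maiezza} for arbitrary masses and mixings. On the branch with positive signs, that expansion converges all the way to the value of $k$ at which solutions cease to exist. Depending on the flavor direction, this value ranges from order $m_u/v$ to order one.

\paragraph{Explicit and spontaneous $\mathcal P$-breaking together.} For $\eta\neq0$ we solve the two sectors in turn. Fix the six signs $s=(s_u,s_d)$, let $Z$ stand for $V_LX_dV_L^\dagger$, and define the map $\mathcal F_s$ by
\begin{align}
X_u&=\Re\M_{s_u}(K_u-\eta Z),\nonumber\\
X_d&=\Re\M_{s_d}(K_d+\eta V_L^\dagger X_uV_L),\qquad \mathcal F_s(Z)=V_LX_dV_L^\dagger .\label{map}
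\end{align}
Its fixed points solve Eqs.~\eqref{system}. The large parameters $\eta m_t/m_b$ and $K_u/m_u$ are summed exactly at each step, while the feedback on $Z$ carries a factor $\eta^2$.

Let $\kappa$ be the largest modulus among the entries of $K_u$ and $K_d$, and consider the domain
\begin{equation}\label{domain}
|\eta|<\tfrac1{60},\qquad \kappa<\tfrac23\,m_u=0.82\ \mathrm{MeV}.
\end{equation}
In Appendix~\ref{all} we prove the following, for any $\alpha$, $\beta$ and flavor structure in this domain.
\begin{enumerate}
\item Eqs.~\eqref{system} have exactly 64 solutions, one for each $s$. For $k=0$ they form 32 pairs $\pm(\M_u,\M_d)$, the members of a pair having the same $V_R$.
\item The iterates $Z_{n+1}=\mathcal F_s(Z_n)$, with $Z_0=0$, are well defined and approach the solution $Z$ with
\begin{equation}\label{rate}
\|Z_{n+1}-Z\|_F\le\tfrac1{20}\,\|Z_n-Z\|_F .
\end{equation}
\item On every branch, the Taylor series of $e^{2i\phi}V_R$ in $\eta,K_u,K_d$ converges to the solution. The same is true with $\epsilon$ in place of $\eta$, for $|\epsilon|<0.0333$.
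\end{enumerate}

The domain cannot be much enlarged. Eqs.~\eqref{system} imply $|\eta|\,\|X_u\|\le m_b+3\kappa$ and $\|X_u\|\ge m_t-3\kappa-|\eta|m_b$. For $\kappa<\frac23m_u$, starting from $|\eta|<1$, these give first $|\eta|<0.018$ and then
\begin{equation}\label{nosol}
|\eta|<\tfrac1{59}.
\end{equation}
So Eq.~\eqref{domain} covers more than 98\% of the range in which solutions can exist. Also, $\frac23$ cannot be replaced by a number above one, since Eq.~\eqref{iff} fails when $|(K_u)_{11}|>m_u$. For comparison, Ref.~\cite{Maiezza} takes $kvc_\beta<m_u$, with the entries of $A$ and $B$ at most one in the up and down bases. This gives $\kappa<\frac12m_u(1+3t_\beta)$. Its whole range of $k$ is therefore included for $t_\beta\le1/9$, and in particular at its benchmark $t_\beta=0.1$.

\paragraph{Leading order.} As a check, write $W_q=s_q(1+iH_q+\dots)$ and $\hat\m_q=s_q\m_q$, with $s_q$ a diagonal matrix of signs. Then
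\begin{equation}
V_R\simeq e^{-2i\phi}s_u\left(V_L+iH_uV_L-iV_LH_d\right)s_d,\qquad (H_q)_{ij}=\frac{2(N_q)_{ij}}{\hat m_{q\,i}+\hat m_{q\,j}},
\end{equation}
with $X_q\to\hat\m_q$ in Eqs.~\eqref{system} and $2\phi\simeq-\epsilon\,t_\beta c_\alpha$. For $k=0$ this reproduces Eq.~(11) of Ref.~\cite{ST2}, where the phase is $\pi-\alpha$ and its cosine is set to one. We differ from Ref.~\cite{Maiezza} in two details. The down-sector terms proportional to $B$ and to $V_L^\dagger\m_uV_L$ have the opposite sign there. Moreover, we do not take $A$ diagonal, because $U_L$ is already fixed by $M_u$.

\section{Discussion and phenomenological consequences}

Two consequences follow from the fact that $W$ stays close to a diagonal matrix. By unitarity, $w_i=(1-|W_{ii}|^2)^{1/2}$ is the norm of the off-diagonal part of both row $i$ and column $i$. The condition $\Im(\m W)=N$ reads $m_iW_{ij}=2iN_{ij}+m_j\overline W_{ji}$. The triangle inequality on the first column and on the third row gives bounds of Wedin's type~\cite{Wedin}:
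\begin{equation}\label{w}
w_1\le\frac{2m_2}{m_2-m_1}\sqrt{\frac{|N_{12}|^2}{m_2^2}+\frac{|N_{13}|^2}{m_3^2}},\qquad
w_3\le\frac{2\sqrt{|N_{13}|^2+|N_{23}|^2}}{m_3-m_2}.
\end{equation}
In addition, $w_2^2\le w_1^2+w_3^2$.

\paragraph{Strong CP.} The phase $\phi$ cancels in the determinant, so the exact $\bar\theta$ is read from the roots in Eq.~\eqref{lambda}:
\begin{equation}
\bar\theta=\sum_{j=1}^3\left(\arg\lambda_{u\,j}+\arg\lambda_{d\,j}\right).
\end{equation}
At first order $\bar\theta$ is linear in $\epsilon$, with a branch-dependent slope~\cite{MN,ST2,T2}. That alone does not exclude a second zero at finite $\epsilon$, where the phases are of order one. Let $|\theta|_\pi$ be the distance of $\theta$ from the nearest multiple of $\pi$. In Appendix~\ref{theta} we show that on all branches, throughout the domain~\eqref{domain},
\begin{equation}\label{tbound}
|\bar\theta|_\pi\ \ge\ 4.3\,|\epsilon|-1.8\,\frac{\kappa}{m_u}.
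\end{equation}
For $k=0$ this holds for every solution, with no restriction on $\epsilon$. With exact parity there is thus no second zero, and $|\bar\theta|<10^{-10}$ forces $|\epsilon|<2.4\times10^{-11}$, where the linear formula applies. The cancellation between the two breakings proposed in Ref.~\cite{Maiezza} can give $\bar\theta=0$ in this domain only if $\kappa\ge2.3\,|\epsilon|\,m_u$. The constants in Eq.~\eqref{tbound} are not optimal.

\paragraph{Maximal deviation of the Cabibbo angle.} Take $\epsilon=0$, where the ST matrix has the same moduli as $V_L$, and let $\cos\Theta_{L,R}=|(V_{L,R})_{ud}|$. By Eq.~\eqref{VR}, $\Theta_R$ is the angle between the rays of $W_u^\dagger n$ and $V_LW_d^\dagger n$, with $n=(1,0,0)^T$. The ray of $W_q^\dagger n$ makes an angle $\arcsin w_1$ with that of $n$. Since the angle between rays is a metric, Eq.~\eqref{w} gives
\begin{equation}\label{cab}
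|\Theta_R-\Theta_L|\le\arcsin\frac{2\|K_d\|}{m_s-m_d}+\arcsin\frac{2\|K_u\|}{m_c-m_u}
\end{equation}
whenever both arguments are at most one. This reaches $\|K_d\|\simeq25$~MeV, far beyond the range of Ref.~\cite{Maiezza}.

The dominant term is essentially attained with $\bar\theta=0$. Take $W_u=1$ and
\[
W_d=\begin{pmatrix}c_\gamma&e^{i\delta}s_\gamma&0\\e^{-i\delta}s_\gamma&-c_\gamma&0\\0&0&-1\end{pmatrix}.
\]
Then $\det W_uW_d=1$, $K_u=0$ and $2\|K_d\|=(m_s-m_d)|s_\gamma|$. For a suitable $\delta$, $(V_R)_{ud}$ equals $|V_{ud}|c_\gamma-|V_{us}|s_\gamma$ up to a phase, which is $\cos(\Theta_L+\gamma)$ up to $O(|V_{ub}|^2)$. Hence the limit on $\bar\theta$ does not reduce the maximal shift of this angle. For example, $\|K_d\|=5$~MeV can turn $\Theta_L=13^\circ$ into $\Theta_R\simeq24^\circ$, lowering $|(V_R)_{ud}|^2$ from $0.95$ to $0.83$.

\paragraph{Dirac leptons.} The reduced leptonic equations of Refs.~\cite{T1,T2,T3} are $X^\dagger X=\m_\nu^2$ and $X-X^\dagger=i\epsilon H$, where $H$ is the signed charged-lepton mass matrix in the neutrino mass basis. This is Eq.~\eqref{single} with $\M=X^\dagger$ and $N=-\epsilon H/2$. All branches are then given by Eq.~\eqref{closed} wherever the roots are distinct. The physical boundary, found numerically in Ref.~\cite{T1}, is exactly
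\begin{equation}
|\epsilon|_{\max}=2\min_{x\ne0}\frac{\|x\|\,\|\m_\nu x\|}{|x^\dagger Hx|}.
\end{equation}

\section{Summary}

We have reduced the relation between $V_R$ and $V_L$, with or without an explicit breaking of $\mathcal P$, to two coupled spectral factorizations. Without the spontaneous phase they decouple, and Eqs.~\eqref{closed}, \eqref{VR} and~\eqref{iff} give $V_R$ and its domain of existence for a breaking of any size. With that phase, $V_R$ is the limit of a rapidly convergent iteration. In the domain~\eqref{domain} the sign branches exhaust the solutions, the double expansion converges on each of them, and $\bar\theta$ obeys the bound~\eqref{tbound}.

For $\epsilon\ne0$ we have not classified the solutions in the strip $1/60\le|\eta|<1/59$ or for $\kappa\ge\frac23m_u$, and we have no sharp analogue of Eq.~\eqref{cab}. The numerical constants belong to the inputs~\eqref{input} and~\eqref{Vbar}; for other inputs the arithmetic of the appendices has to be repeated. The closed form and the existence criterion do not depend on these inputs.

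\appendix

\section{Control of all orders}\label{all}

Masses are in MeV. We write $|C|\le[c_{11},c_{22},c_{33};c_{12},c_{13},c_{23}]$ when $|C_{ij}|$ and $|C_{ji}|$ are at most $c_{ij}$, and we define
\begin{align*}
\bar Z&=[18,\ 140,\ 4100;\ 80,\ 1500,\ 1500],\\
\bar N_u&=[1.12,\ 3.2,\ 70;\ 2.2,\ 26,\ 26],\\
\bar N_d&=[1.64,\ 16.5,\ 2801;\ 4.4,\ 27,\ 123].
\end{align*}
To prove convergence we let $\eta$, $K_q$, $N_q$ and $X_q$ be complex and not necessarily hermitian. In each sector we study, for $|N|\le\bar N$,
\begin{equation}\label{cx}
\M\tilde\M=\m^2,\qquad \M=X+iN,\qquad\tilde\M=X-iN .
\end{equation}
Eq.~\eqref{Q} holds with $\tilde\M$ in place of $\M^\dagger$.

\paragraph{The roots are simple.} For $\omega\ge0$ let $\Gamma=(\omega^2+\m^2)^{-1/2}$ and $r(\omega)=2\omega\|\Gamma N\Gamma\|$. The Frobenius norm gives
\[
r(\omega)^2\le\sum_{i,j}\frac{4\omega^2\bar N_{ij}^2}{(\omega^2+m_i^2)(\omega^2+m_j^2)} .
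\]
Each term is at most $4\bar N_{ij}^2/(m_i+m_j)^2$, and also at most $4\bar N_{ij}^2/\omega^2$. In the up sector, $r^2<0.83$ for all $\omega$. In the down sector we list separately the light $2\times2$ block, the mixed entries and the $33$ entry, which increases with $\omega$ up to $m_b$:
\begin{align*}
\omega\le m_b/4:&\qquad r^2\le0.524+0.016+0.216<0.76,\\
\omega\ge m_b/4:&\qquad r^2\le0.0025+0.0153+0.9728<0.991 .
\end{align*}
For hermitian $N$, choosing $\omega=\|\m x\|/\|x\|$ in Eq.~\eqref{rho} shows that $\rho\le\sup r$. Hence
\begin{equation}\label{rhos}
\rho_u^2\le0.83,\qquad\rho_d^2\le0.991 .
\end{equation}

For $|\lambda|=\omega$, the matrix $\Gamma Q(\lambda)\Gamma$ is the sum of the diagonal matrix $\Gamma^2(\lambda^2-\m^2)$ and a term of norm $r(\omega)$. On the imaginary axis the entries of this diagonal matrix have modulus one. On the two circles $\omega^2=m_jm_{j+1}$ they have modulus at least $(m_{j+1}-m_j)/(m_{j+1}+m_j)$. This exceeds $0.99$ in the up sector and $0.90$ in the down sector, where both radii are below $m_b/4$. Thus $Q$ is invertible on the axis and on the circles. These curves cut the plane into six regions. Each region contains one root at $N=0$, and by continuity exactly one for all $|N|\le\bar N$.

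\paragraph{Continuation of the branches.} The derivative of Eq.~\eqref{cx} with respect to $X$ is $\delta X\mapsto\M\,\delta X+\delta X\,\tilde\M$. It is invertible at every solution, because $\M$ and $-\tilde\M$ share no eigenvalue when the roots are simple. By the implicit function theorem, the solution $X=s\m$ at $N=0$ continues along $\tau N$, $0\le\tau\le1$, as long as it stays bounded.

To bound it, set $p_{ij}=\max(|\M_{ij}|,|\tilde\M_{ji}|)$ and $d_i=\sum_{l\ne i}p_{il}^2$. The diagonal entries of Eq.~\eqref{cx} give $|\M_{ii}\tilde\M_{ii}-m_i^2|\le d_i$, where $\M_{ii}\tilde\M_{ii}=X_{ii}^2+N_{ii}^2$. Together with $\M-\tilde\M=2iN$, this yields
\begin{equation}\label{boot1}
p_{ji}\le p_{ij}+2\bar N_{ij},\qquad |X_{ii}|^2\le m_i^2+\bar N_{ii}^2+d_i,\qquad p_{ii}\le|X_{ii}|+\bar N_{ii}.
\end{equation}
Both $|\M_{jj}|$ and $|\tilde\M_{jj}|$ are at least $(m_j^2-d_j)/p_{jj}$. For $i<j$ and $d_j<m_j^2$, the $ij$ and $ji$ entries of Eq.~\eqref{cx} then give
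\begin{equation}\label{boot2}
p_{ij}\le\frac{p_{jj}}{m_j^2-d_j}\sum_{l\ne j}p_{il}\,p_{jl}.
\end{equation}
If the upper bounds in the first row of the following table hold, Eqs.~\eqref{boot1} and~\eqref{boot2} imply those in the other rows.
\begin{center}
\begin{tabular}{l|l|l}
&up&down\\\hline
$p_{12},p_{13},p_{23}$ (assumed)&$0.1,\ 0.1,\ 0.3$&$3,\ 1,\ 18$\\
$p_{21},p_{31},p_{32}$&$4.5,\ 52.1,\ 52.3$&$11.8,\ 55,\ 264$\\
$d_1,d_2,d_3$&$0.02,\ 21,\ 5500$&$10,\ 464,\ 73000$\\
$|X_{11}|,|X_{22}|,|X_{33}|$&$1.67,\ 620.1,\ 168001$&$4.46,\ 59.8,\ 3999$\\
$p_{11},p_{22},p_{33}$&$2.79,\ 623.3,\ 168071$&$6.1,\ 76.3,\ 6800$\\
$p_{12},p_{13},p_{23}$ (deduced)&$0.03,\ 0.01,\ 0.2$&$2.91,\ 0.96,\ 17.7$
\end{tabular}
\end{center}
The last row is strictly below the first, and these three quantities vanish at $\tau=0$. By continuity they never reach the first row, so the continuation extends to $\tau=1$. It defines eight holomorphic functions $X_s(N)$. Since $|X_{ij}|,|X_{ji}|\le p_{ij}+\bar N_{ij}$, they obey
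\begin{align}
|X_u|&\le[1.7,\ 621,\ 168001;\ 2.3,\ 26.1,\ 26.3],\nonumber\\
|X_d|&\le[4.5,\ 60,\ 4000;\ 7.4,\ 28,\ 141].\label{Xb}
\end{align}
The eigenvalues of $\M$ stay in their regions, and the spectrum determines $\M$ by the left-eigenvector argument of Sec.~\ref{one}. For hermitian $N$ we therefore have $X_s(N)=\Re\M_s(N)$. Using $X_s$ in Eq.~\eqref{map} extends $\mathcal F_s$ holomorphically.

\paragraph{The fixed point.} Let $\mathcal B$ be the open polydisc $|Z|<\bar Z$, and put $\sigma=60|\eta|$. For $Z\in\mathcal B$ and complex parameters obeying Eq.~\eqref{domain}, we have $|N_u|\le0.82+\bar Z/60\le\bar N_u$. Then Eqs.~\eqref{Xb} and~\eqref{Vbar} give
\begin{equation}\label{Nd}
|N_d-K_d|\le|\eta|\,\bar V^T|X_u|\bar V\le\sigma\,[0.82,\ 15.6,\ 2800.1;\ 3.5,\ 26,\ 122],
\end{equation}
so that $|N_d|\le\bar N_d$. In turn,
\begin{equation}\label{Zb}
|\mathcal F_s(Z)|\le\bar V|X_d|\bar V^T\le[11.5,\ 84,\ 4013;\ 27,\ 77,\ 323].
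\end{equation}
Thus $\mathcal F_s$ maps $\mathcal B$ into a compact subset of $\mathcal B$.

The Earle--Hamilton theorem~\cite{EH} states that a holomorphic map of a bounded domain into a subset at positive distance from the boundary has a unique fixed point, to which all its iterates converge. The $Z_n$ are holomorphic in $(\eta,K_u,K_d)$ and uniformly bounded, so their limit is holomorphic by Montel's theorem. The same then holds for $\m_u^{-1}\M_uV_L\tilde\M_d\m_d^{-1}$, whose Taylor series must converge in the polydisc~\eqref{domain}. Moreover, $\eta=\epsilon/(1+\sqrt{1+\epsilon^2})$ maps the disc $|\epsilon|<0.0333$ into $|\eta|<1/60$. This proves statement~3.

For real $\eta$ and hermitian $K_q$ all the $Z_n$ are hermitian, so each of the 64 fixed points is a physical solution. They are distinct, since their eigenvalues lie in different regions.

Conversely, any physical solution has $Z=\Re(V_L\m_dW_dV_L^\dagger)$. Denoting by $\ell_i$ the norms of the rows of $V_L\m_d$, we get
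\begin{equation}\label{ell}
|Z_{ij}|\le\tfrac12(\ell_i+\ell_j),\qquad \ell\le(16.8,\ 134,\ 2840).
\end{equation}
Hence $Z\in\mathcal B$ and $|N_u|\le\bar N_u$, so $\M_u$ is one of the eight solutions of Sec.~\ref{one}. By Eq.~\eqref{Nd} the same is true of $\M_d$. Therefore $Z$ is the fixed point of some $\mathcal F_s$. This proves statement~1.

\paragraph{The rate.} Let $N$ be hermitian with $|N|\le\bar N$. Eq.~\eqref{w} gives
\begin{equation}\label{wnum}
w^{(u)}\le(0.008,\ 0.009,\ 0.0005),\qquad w^{(d)}\le(0.176,\ 0.2,\ 0.091).
\end{equation}
In both sectors $|W_{ii}|\ge0.979$. The Gershgorin discs of $\M=\m W$ have radii at most $\sqrt2\,w_im_i$ and are disjoint, so $0.69\le|\lambda_i|/m_i\le1.29$. Consecutive masses differ by a factor of at least $19.9$. It follows that $|\lambda_i/\lambda_{i+1}|<0.1$, and that $|\lambda_j/m_i-W_{ii}|\ge0.91$ for $i\ne j$.

The right eigenvector $f$ of $\lambda_j$ obeys $(\lambda_j/m_i-W_{ii})f_i=W_{ij}f_j+W_{il}f_l$, with $i,j,l$ distinct. Its two components other than $f_j$ thus have norm at most $w_j|f_j|/(0.91-\max_iw_i)$. Normalizing $f_j=1$, the matrix $T$ of eigenvectors satisfies $\|T-1\|\le\nu$, with $\nu_u=0.014$ and $\nu_d=0.4$.

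Now take two such matrices $N,N'$ and their solutions $\M,\M'$ with the same signs. The equality $\M\M^\dagger=\M'\M'^\dagger$ gives, for the differences $\Delta X$ and $\Delta N$,
\[
\M\,\Delta X+\Delta X\,\M'^\dagger=i\,(\M\,\Delta N-\Delta N\,\M'^\dagger).
\]
In the eigenvector bases this becomes
\[
\left[T^{-1}\Delta X\,(T'^\dagger)^{-1}\right]_{ij}=i\,\frac{\lambda_i-\bar\lambda'_j}{\lambda_i+\bar\lambda'_j}\left[T^{-1}\Delta N\,(T'^\dagger)^{-1}\right]_{ij}.
\]
For $i\neq j$ the fraction has modulus at most $1.1/0.9$. For $i=j$ the two real parts have the same sign, and Eqs.~\eqref{sector} and~\eqref{rhos} bound it by $g_u=0.17^{-1/2}$ or $g_d=0.009^{-1/2}$. Hence $\|\Delta X\|_F\le L\|\Delta N\|_F$, with
\[
L=g\left(\frac{1+\nu}{1-\nu}\right)^2,\qquad L_u<2.6,\qquad L_d<58 .
\]
On hermitian $Z\in\mathcal B$, the map $\mathcal F_s$ has Lipschitz constant at most $\eta^2L_uL_d<1/20$. This proves statement~2.

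\section{The bound on $\bar\theta$}\label{theta}

In each sector let $\vartheta_i=\arg W_{ii}$ and $\psi=\arg\det W-\sum_i\vartheta_i$. Then $\bar\theta$ is the sum of the six $\vartheta_i$ and of $\psi_u+\psi_d$. The diagonal of $\Im(\m W)=N$ gives
\begin{equation}\label{sin}
\sin\vartheta_i=\frac{N_{ii}}{m_i|W_{ii}|}.
\end{equation}
Unitarity gives $\overline W_{33}\det W=W_{11}W_{22}-W_{12}W_{21}$. Using the orthogonality of the first two columns, we obtain
\[
\overline W_{11}\overline W_{22}\overline W_{33}\det W=|W_{22}|^2\left(|W_{11}|^2+|W_{21}|^2\right)+W_{21}W_{32}\overline W_{22}\overline W_{31}.
\]
Therefore $|\sin\psi|\le w_1w_3^2/(2|W_{11}W_{33}|)$, and Eq.~\eqref{wnum} gives $|\psi|_\pi\le0.01\,w_3$. By Eqs.~\eqref{w}, \eqref{Nd} and~\eqref{Zb}, $|\psi_u|_\pi+|\psi_d|_\pi\le0.001(\kappa+\sigma)$.

We now insert Eqs.~\eqref{Nd}, \eqref{Zb} and~\eqref{wnum} in Eq.~\eqref{sin}. The function $\arcsin y/y$ is increasing, so we bound it by its value at $\kappa=0.82$, $\sigma=1$.
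\begin{center}
\begin{tabular}{c|c|c|c}
quark&bound $y$ on $|\sin\vartheta|$&bound on $\arcsin y/y$&bound on $|\vartheta|_\pi$\\\hline
$u$&$(\kappa+0.192\sigma)/1.2298$&$1.18$&$0.96\kappa+0.185\sigma$\\
$d$&$(\kappa+0.82\sigma)/2.614$&$1.09$&$0.42\kappa+0.342\sigma$\\
$s$&$(\kappa+15.6\sigma)/52.08$&$1.02$&$0.02\kappa+0.306\sigma$
\end{tabular}
\end{center}
Charm and top have $|N_{22}|\le\kappa+1.4\sigma$ and $|N_{33}|\le\kappa+67\sigma$. Together with $\psi_{u,d}$ they add at most $0.003\kappa+0.004\sigma$.

For the bottom quark we need a lower bound. We have $|(X_u)_{33}|\ge m_t|W_{33}|-70>167900$ and $|V_{tb}|^2>0.9981$. By Eq.~\eqref{Xb}, the other entries of $X_u$ contribute less than $4$ to $(V_L^\dagger X_uV_L)_{33}$. Thus $|(N_d)_{33}|\ge2792\,\sigma-\kappa$, and $|\vartheta_b|_\pi\ge0.983\sigma-0.001\kappa$. The triangle inequality for $|\cdot|_\pi$ now gives
\[
|\bar\theta|_\pi\ge0.146\,\sigma-1.404\,\kappa .
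\]
Since $\sigma=30(1-\eta^2)|\epsilon|$ and $m_u=1.23$, Eq.~\eqref{tbound} follows.

For $k=0$ it remains, by Eq.~\eqref{nosol}, to consider possible solutions with $1\le\sigma<60/59$. Eq.~\eqref{ell} still gives $|N_u|\le\bar N_u$. The bounds on $X_u$ and Eq.~\eqref{Nd} therefore hold, and Eq.~\eqref{w} gives $w_{1,2}\le0.2$ and $w_3\le0.1$ in the down sector. Using Eq.~\eqref{ell} in place of Eq.~\eqref{Zb}, the $u$, $d$ and $s$ phases contribute at most $0.24$, $0.33$ and $0.32$. Charm, top and $\psi_{u,d}$ add at most $0.01$. On the other hand, $|\vartheta_b|_\pi\ge\arcsin0.98>1.3$. Hence $|\bar\theta|_\pi>0.4>4.3|\epsilon|$ in this strip as well.

\end{document}
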